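\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^T\!\!\int_\Omega}
\newcommand{\iinf}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\defs}{\coloneqq}

\title{A short proof of global solvability for a tuberculosis granuloma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

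\begin{document}
\setkomafont{title}{\normalfont\Large}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
Fuest, Lankeit and Mizukami showed that the Neumann problem for the granuloma model
\begin{align*}
  \begin{cases}
    u_t = D_u \Delta u - \chi_u \nabla \cdot (u \nabla v) - \gamma_u uv - \delta_u u + \beta_u, \\
    v_t = D_v \Delta v + \rho_v v - \gamma_v uv + \mu_v w,\\
    w_t = D_w \Delta w + \gamma_w uv - \alpha_w wz - \mu_w w,\\
    z_t = D_z \Delta z - \chi_z \nabla \cdot (z \nabla w) + \alpha_z f(w)z - \delta_z z
  \end{cases}
\end{align*}
has global classical solutions in two dimensions and global weak solutions in three.
We give a shorter proof of both results, with slightly weaker assumptions on the data in the second.
An $L^2$ estimate for a linear combination of $v$ and $w$ splits the model into two
chemotaxis--consumption systems with square-integrable sources, and one lemma covers both of them.
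One regularity argument then yields the planar theorem as well as the approximate solutions needed in three dimensions.
\\[5pt]
\textbf{Mathematics Subject Classification (MSC 2020):} 35K55 (primary), 35A01, 35A09, 35D30, 35Q92, 92C17 (secondary)
\end{abstract}

\section{Introduction}
The immune system responds to a tuberculosis infection by enclosing the bacteria in clusters of cells called granulomas.
Feng \cite{Feng} described this process in terms of the densities of healthy macrophages ($u$), bacteria ($v$),
infected macrophages ($w$) and lymphocytes ($z$).
Healthy macrophages move towards bacteria and become infected by ingesting them.
Infected macrophages release bacteria and attract lymphocytes, which destroy them.
This leads to the problem
\begin{align}\label{P}
  \begin{cases}
    u_t = D_u \Delta u - \chi_u \nabla \cdot (u \nabla v) - \gamma_u uv - \delta_u u + \beta_u & \text{in $\Omega \times (0, \infty)$}, \\
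    v_t = D_v \Delta v + \rho_v v - \gamma_v uv + \mu_v w & \text{in $\Omega \times (0, \infty)$},\\
    w_t = D_w \Delta w + \gamma_w uv - \alpha_w wz - \mu_w w & \text{in $\Omega \times (0, \infty)$},\\
    z_t = D_z \Delta z - \chi_z \nabla \cdot (z \nabla w) + \alpha_z f(w)z - \delta_z z & \text{in $\Omega \times (0, \infty)$}, \\
    \partial_\nu u = \partial_\nu v = \partial_\nu w = \partial_\nu z = 0 & \text{on $\partial \Omega \times (0, \infty)$}, \\
    (u, v, w, z)(\cdot, 0) = (u_0, v_0, w_0, z_0) & \text{in $\Omega$}.
  \end{cases}
\end{align}
Throughout, all seventeen coefficients are arbitrary positive constants, and
\begin{align}\label{eq:f}
  f \in C^1(\R) \quad \text{with} \quad 0 \le f(\xi) \le \xi \quad \text{for } \xi \ge 0.
\end{align}

Global solvability of \eqref{P} for large data is due to Fuest, Lankeit and Mizukami \cite{FLM}.
Mizukami and Tanaka \cite{MT} later obtained exponential stabilization in all dimensions for small $v_0$ and $w_0$,
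when most coefficients equal one and the reproduction number is less than one.
For the two-component chemotaxis--consumption system, surveyed in \cite{LW},
a recent preprint of Shi, Wang and Yang \cite{SWY} establishes global classical solvability in every dimension
by a much longer local regularity analysis. That result does not cover \eqref{P} and is not used here.

The purpose of this note is to give a simpler proof of the two main results of \cite{FLM}.

\begin{thm}\label{th:2d}
  Let $\Omega \subset \R^2$ be a bounded domain with smooth boundary, assume \eqref{eq:f} and let $q > 2$.
  For all nonnegative $u_0, z_0 \in C^0(\Ombar)$ and $v_0, w_0 \in W^{1,q}(\Omega)$,
  problem \eqref{P} has a global classical solution.
\end{thm}

\begin{thm}\label{th:3d}
  Let $\Omega \subset \R^3$ be a bounded domain with smooth boundary and assume \eqref{eq:f}.
  For all nonnegative $u_0, z_0 \in L\log L(\Omega)$, $v_0 \in L^\infty(\Omega)$ and $w_0 \in L^3(\Omega)$ with
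  \begin{align}\label{eq:data3d}
    \sqrt{1+v_0},\ \sqrt{1+w_0} \in W^{1,2}(\Omega),
  \end{align}
  problem \eqref{P} has a global weak solution in the sense of Definition~\ref{def:weak}.
\end{thm}

The solution concept is that of \cite{FLM}.
The hypothesis $\nabla v_0/\sqrt{v_0},\, \nabla w_0/\sqrt{w_0} \in L^2(\Omega)$ made there implies \eqref{eq:data3d}.

\paragraph{Simplifications compared to the original proof.}
Each of the pairs $(m,c) = (u,v)$ and $(m,c) = (z,w)$ consists of a population $m$ and an attractant $c$
which $m$ consumes and which is replenished by a source $h$.
Like \cite{FLM}, we rely on the cancellation between $\io m \ln m$ and a weighted Dirichlet integral of $c$
that goes back to \cite{DLM} and \cite{W12}. Three changes shorten the rest of the argument.

First, the term $uv$ cancels in the equation for $w + \frac{\gamma_w}{\gamma_v} v$.
Testing that equation with its solution bounds $\io w^2$ and $\iio z w^2$, and boundedness of $v$ follows at once (Lemma~\ref{lm:basic}).
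This replaces the bootstrap between $v$ and $w$ in \cite{FLM}.
The bound on $zw^2$ also controls the proliferation and the taxis of $z$,
so that no higher integrability of $w$ or $\nabla w$ has to be established.

Second, we use $\io |\nabla \sqrt{c+\kappa}|^2$ with a suitable $\kappa > 0$ in place of $\io |\nabla c|^2/c$.
The source then enters only through its $L^2$ norm and is never differentiated.
In \cite{FLM}, each pair needs its own functional, and the first of them has to be coupled to $\io w \ln w$.
Here one estimate (Lemma~\ref{lm:energy}) is applied twice.
The only inequality for second derivatives that it requires has a short direct proof (Lemma~\ref{lm:coercive}).

Third, we regularize by absorption terms $-\eps u^3$ and $-\eps z^3$ and leave all couplings unchanged, so no cut-off functions appear.
The proof of Theorem~\ref{th:2d} then also shows that the regularized problems are globally solvable in three dimensions (Lemma~\ref{lm:global}).

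These devices have been used before in other settings.
Cancelling reaction terms by linear combinations is standard for systems with mass control \cite{Pierre};
for \eqref{P} it is used at the $L^1$ level in \cite{FLM} and, with equal diffusivities, in \cite{MT}.
The variable $\sqrt{c+\kappa}$ is taken from Corr\^ea Vianna Filho and Guill\'en-Gonz\'alez \cite{CG}; see also \cite{BPG,SWY}.
Versions of Lemma~\ref{lm:coercive} can be found in \cite{W12,JWZ,CG}.
Regularization by superquadratic absorption appears in \cite{Lankeit},
and the functional $\io uv$ in Lemma~\ref{lm:both} is familiar from nutrient taxis systems.
The passage from $L^2$ to $L^\infty$ in Section~\ref{sec:2d} and the factorization of the taxis flux in Section~\ref{sec:3d} follow \cite{FLM}.
Our contribution is the reduction of \eqref{P} to a single estimate.
No result of \cite{FLM} is used. Apart from textbook inequalities, we quote only standard linear parabolic theory and the Aubin--Lions lemma.

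\section{Preliminaries}
From now on, $n \in \{2,3\}$ and $\Omega \subset \R^n$ is a bounded domain with smooth boundary.
We let $q$ be as in Theorem~\ref{th:2d} if $n=2$ and put $q \defs 4$ if $n=3$.
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $Q_T \defs \Omega \times (0,T)$.

The Neumann heat semigroup $(\ure^{t\Delta})_{t \ge 0}$ preserves order and is contractive on $W^{1,2}(\Omega)$ and on each $L^r(\Omega)$.
By \cite[Lemma~1.3]{W10} and \cite[Lemma~2.1]{Cao}, for every $T < \infty$ there is $C > 0$ such that
\begin{align}\label{eq:semigroup}
  \begin{gathered}
  \|\ure^{t\Delta}\varphi\|_{W^{1,q}(\Omega)} \le C \|\varphi\|_{W^{1,q}(\Omega)}, \qquad
  \|\ure^{t\Delta}\varphi\|_{W^{1,q}(\Omega)} \le C t^{-\theta} \|\varphi\|_2, \\
  \|\ure^{t\Delta}\nabla \cdot F\|_\infty \le C t^{-\theta} \|F\|_q
  \end{gathered}
\end{align}
for $t \in (0,T)$, where $\theta \defs \frac12 + \frac n2 \max\{\frac12 - \frac1q, \frac1q\} < 1$.
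As usual, $\ure^{t\Delta}\nabla\cdot$ is extended from $C_c^\infty(\Omega;\R^n)$ to $L^q(\Omega;\R^n)$ by continuity.

The next lemma is the only place where the geometry of $\Omega$ has to be considered.

\begin{lem}\label{lm:coercive}
  There is $C > 0$ such that every positive $s \in C^2(\Ombar)$ with $\partial_\nu s = 0$ on $\partial\Omega$ satisfies
  \begin{align*}
    2 \io \Big(\Delta s + \frac{|\nabla s|^2}{s}\Big) \Delta s
    \ge \frac12 \io |\Delta s|^2 + \frac14 \io \frac{|\nabla s|^4}{s^2} - C \io |\nabla s|^2.
  \end{align*}
\end{lem}
\begin{proof}
  The divergence of $s^{-1}|\nabla s|^2 \nabla s$ has integral zero, which can be written as
  \begin{align*}
    2 \io \frac{|\nabla s|^2}{s} \Delta s
    = \io \frac{|\nabla s|^4}{s^2} + \io \frac1s\, D^2 s : \big(|\nabla s|^2 I - 2 \nabla s \otimes \nabla s\big).
  \end{align*}
  The matrix in parentheses is $|\nabla s|^2$ times a reflection, so its Frobenius norm is $\sqrt n\, |\nabla s|^2$.
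  Since $n \le 3$, Young's inequality gives
  \begin{align}\label{eq:reflection}
    2 \io \frac{|\nabla s|^2}{s} \Delta s \ge \frac14 \io \frac{|\nabla s|^4}{s^2} - \io |D^2 s|^2.
  \end{align}
  Let $N \in C^1(\Ombar;\R^n)$ extend $\nu$.
  Differentiating $N \cdot \nabla s = 0$ along the tangential field $\nabla s$ shows
  $\nu \cdot D^2 s \nabla s = - \nabla s \cdot DN \nabla s$ on $\partial\Omega$.
  The first identity below is the divergence theorem for $s \in C^3(\Ombar)$ and extends to $C^2(\Ombar)$ by density. Thus
  \begin{align*}
    \io |D^2 s|^2 - \io |\Delta s|^2
    &= \int_{\partial\Omega} \nu \cdot (D^2 s \nabla s - \Delta s \nabla s)
    \le C_1 \int_{\partial\Omega} |\nabla s|^2 \\
    &= C_1 \io \nabla \cdot (|\nabla s|^2 N)
    \le \frac13 \io |D^2 s|^2 + C_2 \io |\nabla s|^2
  \end{align*}
  with constants depending only on $\Omega$.
  Hence $\io |D^2 s|^2 \le \frac32 \io |\Delta s|^2 + \frac32 C_2 \io |\nabla s|^2$.
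  Insert this into \eqref{eq:reflection} and add $2\io |\Delta s|^2$.
\end{proof}

\section{One quasi-energy estimate for both subsystems}\label{sec:apriori}
For $\eps \in [0,1)$, let $(\mathrm P_\eps)$ be problem \eqref{P} with $-\eps u^3$ and $-\eps z^3$
added to the right-hand sides of the first and the fourth equation, respectively.
Its four equations form two systems of the type
\begin{align}\label{eq:pair}
  \begin{cases}
    m_t = D \Delta m - \chi \nabla \cdot (m \nabla c) + bm + \beta - \eps m^3, \\
    c_t = d \Delta c - \gamma mc + h,
  \end{cases}
\end{align}
which we call the two \emph{pairs}:
\begin{align}\label{eq:table}
  \begin{array}{c|ccccccc}
    (m,c) & D & \chi & d & \gamma & \beta & b & h \\ \hline
    (u,v) & D_u & \chi_u & D_v & \gamma_v & \beta_u & -\gamma_u v - \delta_u & \rho_v v + \mu_v w \\
    (z,w) & D_z & \chi_z & D_w & \alpha_w & 0 & \alpha_z f(w) - \delta_z & \gamma_w uv - \mu_w w
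  \end{array}
\end{align}
We begin with the usual local theory in
$X \defs C^0(\Ombar) \times W^{1,q}(\Omega) \times W^{1,q}(\Omega) \times C^0(\Ombar)$.

\begin{lem}\label{lm:local}
  For $\eps \in [0,1)$ and nonnegative $(u_0,v_0,w_0,z_0) \in X$, there are $\tmax \in (0,\infty]$ and a nonnegative classical solution
  \begin{align*}
    (u,v,w,z) \in C^0([0,\tmax);X) \cap \big(C^{2,1}(\Ombar \times (0,\tmax))\big)^4
  \end{align*}
  of $(\mathrm P_\eps)$ which is unbounded in $X$ if $\tmax < \infty$.
  For $t > 0$ we have $u > 0$, and either $z > 0$ or $z \equiv 0$.
\end{lem}
\begin{proof}
  On bounded subsets of $X$, the reaction terms are Lipschitz maps into $C^0(\Ombar)$,
  and the fluxes $m \nabla c$ are Lipschitz maps into $L^q(\Omega;\R^n)$.
  By \eqref{eq:semigroup}, the Duhamel formulas therefore define a contraction on a ball in $C^0([0,\tau];X)$,
  where $\tau > 0$ depends only on a bound for the data in $X$.
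  This gives a maximal mild solution and the continuation criterion.
  Linear parabolic regularity makes the solution classical, as in \cite[Lemma~3.1]{BBTW}.
  The sign properties of $u$ and $z$ follow from the weak and strong maximum principles,
  applied to their equations regarded as linear ones with drifts bounded in $L^q$, $q>n$.
  Since $u \ge 0$, the linear system solved by $(v,w)$ is cooperative, so $v, w \ge 0$.
\end{proof}

If $z \equiv 0$, expressions such as $|\nabla z|^2/z$ and $z \ln z$ are to be read as zero.
In the rest of this section we consider such a solution, a finite $T \le \tmax$ and a number $A$ with
\begin{align}\label{eq:A}
  \begin{split}
  \io u_0 \ln(1+u_0) + \io z_0 \ln(1+z_0) &+ \|v_0\|_\infty + \|w_0\|_2 \\
  &+ \|\sqrt{1+v_0}\|_{W^{1,2}(\Omega)} + \|\sqrt{1+w_0}\|_{W^{1,2}(\Omega)} \le A.
  \end{split}
\end{align}
The letter $C$ denotes constants which depend on $\Omega$, $q$, the coefficients, $T$ and $A$, but not on $\eps$.
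All functionals differentiated below are continuous at $t=0$, because the solution is continuous in $X$.

For both pairs, $|b| \le C(1+c)$ by \eqref{eq:f}.
Moreover, dropping $-\gamma mc \le 0$ in Duhamel's formula and using \eqref{eq:semigroup}
with $W^{1,q}(\Omega) \hookrightarrow L^\infty(\Omega)$, we obtain
\begin{align}\label{eq:cinfty}
  \sup_{(0,T)} \|c\|_\infty \le \|c(\cdot,0)\|_\infty + C \sup_{(0,T)} \|h\|_2.
\end{align}

\begin{lem}\label{lm:basic}
  We have $v \le C$ in $Q_T$, and both pairs satisfy
  \begin{align}\label{eq:basic}
    \sup_{(0,T)} \big( \|m\|_1 + \|c\|_2 \big) + \iio |\nabla c|^2 + \iio m(1+c)^2 \le C.
  \end{align}
\end{lem}
\begin{proof}
  With $k \defs \gamma_w/\gamma_v$, the function $p \defs w + kv$ solves
  \begin{align*}
    p_t = D_w \Delta p + k(D_v - D_w) \Delta v - \alpha_w wz + k\rho_v v + (k\mu_v - \mu_w) w.
  \end{align*}
  We test this equation with $p$ and the equation for $v$ with $v$.
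  As $0 \le w \le p$ and $0 \le kv \le p$, Young's inequality yields
  \begin{align*}
    \ddt \io p^2 + D_w \io |\nabla p|^2 + 2\alpha_w \io zw^2 &\le C_1 \io |\nabla v|^2 + C \io p^2, \\
    \ddt \io v^2 + 2D_v \io |\nabla v|^2 &\le C \io p^2,
  \end{align*}
  where $C_1 \defs k^2 (D_v-D_w)^2/D_w$.
  Adding $(C_1+1)/(2D_v)$ times the second line to the first and applying Gronwall's lemma, we find
  \begin{align*}
    \sup_{(0,T)} \big(\|v\|_2 + \|w\|_2\big) + \iio \big(|\nabla v|^2 + |\nabla w|^2 + zw^2\big) \le C.
  \end{align*}
  Now \eqref{eq:cinfty} gives $v \le C$.
  Finally, $\ddt \io u \le \beta_u |\Omega|$ and $\ddt \io z \le \alpha_z \io z + \alpha_z \io zw^2$,
  so both masses are bounded and \eqref{eq:basic} follows.
\end{proof}

The mass bound, the embedding $W^{1,2}(\Omega) \hookrightarrow L^6(\Omega)$ applied to $\sqrt m$,
and H\"older's inequality $\io m^{5/3} \le \|m\|_1^{2/3} \|m\|_3$ imply
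\begin{align}\label{eq:sobolev}
  \|m\|_3 + \io m^{5/3} \le C \io \frac{|\nabla m|^2}{m} + C \qquad \text{in } (0,T).
\end{align}
We come to the main estimate.

\begin{lem}\label{lm:energy}
  Each of the two pairs satisfies
  \begin{align}\label{eq:energy}
    \iio \Big( \frac{|\nabla m|^2}{m} + \frac{m |\nabla c|^2}{1+c} + \frac{|\Delta c|^2}{1+c} + \eps m^3 |\ln m| \Big)
    \le C + C \iio h^2.
  \end{align}
\end{lem}
\begin{proof}
  Let $\kappa \defs D/\chi$ and $s \defs \sqrt{c+\kappa}$. Then
  \begin{align*}
    2 s_t = 2d \Big( \Delta s + \frac{|\nabla s|^2}{s} \Big) - \gamma m \Big( s - \frac{\kappa}{s} \Big) + \frac hs.
  \end{align*}
  Testing with $-\Delta s$ gives
  \begin{align*}
    &\ddt \io |\nabla s|^2 + 2d \io \Big( \Delta s + \frac{|\nabla s|^2}{s} \Big) \Delta s + \gamma \io m |\nabla s|^2 \\
    &\qquad = - \gamma \io s \nabla m \cdot \nabla s
      + \gamma\kappa \io \Big( \frac{\nabla m \cdot \nabla s}{s} - \frac{m |\nabla s|^2}{s^2} \Big) - \io \frac hs \Delta s \\
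    &\qquad \le - \gamma \io s \nabla m \cdot \nabla s
      + \frac{\gamma\kappa}{4} \io \frac{|\nabla m|^2}{m} + \frac d4 \io |\Delta s|^2 + \frac{1}{d\kappa} \io h^2,
  \end{align*}
  where we used Young's inequality twice and $s^2 \ge \kappa$.
  Testing the equation for $m$ with $\frac{\gamma}{2\chi} \ln m$ gives
  \begin{align*}
    \frac{\gamma}{2\chi} \ddt \io (m \ln m - m + 1) + \frac{\gamma\kappa}{2} \io \frac{|\nabla m|^2}{m}
    = \gamma \io s \nabla m \cdot \nabla s + \frac{\gamma}{2\chi} \io (bm + \beta - \eps m^3) \ln m.
  \end{align*}
  The integrals of $s \nabla m \cdot \nabla s$ cancel when we add the two relations.
  To treat the last term, note that $2m^3 |\ln m| \le 1$ for $m \le 1$. Hence, for every $\eta > 0$,
  \begin{align*}
    (bm + \beta - \eps m^3) \ln m + \eps m^3 |\ln m|
    \le b^2 m + m \ln^2 m + \beta m + 1
    \le C m (1+c)^2 + \eta m^{5/3} + C_\eta.
  \end{align*}
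  By \eqref{eq:sobolev}, we can fix $\eta$ so small that
  $\frac{\gamma\eta}{2\chi} \io m^{5/3} \le \frac{\gamma\kappa}{8} \io \frac{|\nabla m|^2}{m} + C$.
  Using Lemma~\ref{lm:coercive} and $|\nabla s|^2 \le |\nabla c|^2/(4\kappa)$, we conclude that
  \begin{align*}
    y \defs \io |\nabla s|^2 + \frac{\gamma}{2\chi} \io (m \ln m - m + 1) \ge 0
  \end{align*}
  satisfies
  \begin{align*}
    y' &+ \frac d4 \io \Big( |\Delta s|^2 + \frac{|\nabla s|^4}{s^2} \Big) + \gamma \io m |\nabla s|^2
    + \frac{\gamma\kappa}{8} \io \frac{|\nabla m|^2}{m} + \frac{\gamma\eps}{2\chi} \io m^3 |\ln m| \\
    &\le C \io \big( h^2 + |\nabla c|^2 + m(1+c)^2 + 1 \big).
  \end{align*}
  We integrate in time, using \eqref{eq:basic} and the bound $y(0) \le C$ given by \eqref{eq:A}.
  This proves \eqref{eq:energy}, because $\nabla c/s = 2\nabla s$, $\Delta c/s = 2(\Delta s + |\nabla s|^2/s)$ and $s^2 \le C(1+c)$.
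\end{proof}

It remains to check that the sources are square-integrable.

\begin{lem}\label{lm:both}
  Both pairs satisfy $\iio h^2 \le C$ and consequently
  \begin{align}\label{eq:both}
    \iio \Big( m^{5/3} + \frac{|\nabla m|^2}{m} + \frac{m |\nabla c|^2}{1+c} + \frac{|\Delta c|^2}{1+c} + \eps m^3 |\ln m| \Big) \le C.
  \end{align}
\end{lem}
\begin{proof}
  Once $\iio h^2 \le C$ is known for a pair, \eqref{eq:both} follows from \eqref{eq:energy} and \eqref{eq:sobolev}.
  For $(u,v)$, Lemma~\ref{lm:basic} even gives $\sup_{(0,T)} \|h\|_2 \le C$, which settles this pair.
  Discarding nonpositive terms and using Lemma~\ref{lm:basic}, we next compute
  \begin{align*}
    \ddt \io uv + \gamma_v \io u^2 v
    &\le -(D_u + D_v) \io \nabla u \cdot \nabla v + \chi_u \io u |\nabla v|^2 + \beta_u \io v + \io u (\rho_v v + \mu_v w) \\
    &\le C \io \frac{|\nabla u|^2}{u} + C \io u |\nabla v|^2 + C \|u\|_3 + C.
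  \end{align*}
  As $v \le C$, the time integral of the right-hand side is bounded by \eqref{eq:sobolev} and by \eqref{eq:both} for $(u,v)$.
  Hence $\iio (uv)^2 \le C \iio u^2 v \le C$, so the source $\gamma_w uv - \mu_w w$ of the second pair is bounded in $L^2(Q_T)$.
\end{proof}

\section{Classical solvability in 2D}\label{sec:2d}
The bound for $\Delta c$ in \eqref{eq:both} rules out blow-up as soon as the dissipation in the equation for $m$ controls $\|m\|_4$.
In the plane this is achieved by diffusion, and for $\eps > 0$ by absorption.

\begin{lem}\label{lm:global}
  If $n = 2$ or $\eps > 0$, then $\tmax = \infty$ in Lemma~\ref{lm:local}.
\end{lem}
\begin{proof}
  Suppose that $T \defs \tmax < \infty$.
  Data in $X$ satisfy \eqref{eq:A} for some $A$, so Section~\ref{sec:apriori} applies.
  In this proof, constants may also depend on $\eps$ and on the solution. We claim that for each pair,
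  \begin{align}\label{eq:claim}
    \sup_{(0,T)} \|h\|_2 < \infty
    \quad \text{implies} \quad
    \sup_{(0,T)} \big( \|m\|_\infty + \|c\|_{W^{1,q}(\Omega)} \big) < \infty.
  \end{align}
  The premise holds for $(u,v)$ by Lemma~\ref{lm:basic}.
  The conclusion for $(u,v)$ bounds $uv$ and thus gives the premise for $(z,w)$.
  So \eqref{eq:claim} implies that the solution is bounded in $X$, contrary to Lemma~\ref{lm:local}.

  To prove \eqref{eq:claim}, observe that $c$, and hence $b$, is bounded by \eqref{eq:cinfty}.
  By \eqref{eq:both}, $g \defs \|b - \frac\chi2 \Delta c\|_2$ then belongs to $L^2(0,T)$. Testing with $m$, we get
  \begin{align*}
    \frac12 \ddt \io m^2 + D \io |\nabla m|^2 + \eps \io m^4
    = \io \Big( b - \frac\chi2 \Delta c \Big) m^2 + \beta \io m
    \le g \|m\|_4^2 + C.
  \end{align*}
  If $\eps > 0$, then $g \|m\|_4^2 \le \eps \io m^4 + Cg^2$.
  If $n = 2$, Ladyzhenskaya's inequality $\|m\|_4^2 \le C \|m\|_{W^{1,2}(\Omega)} \|m\|_2$ gives
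  $g \|m\|_4^2 \le D \io |\nabla m|^2 + C(1+g^2) \io m^2$.
  In both cases, $\|m\|_2$ is bounded by Gronwall's lemma.
  Thus $\|h - \gamma mc\|_2$ is bounded, and by Duhamel's formula and \eqref{eq:semigroup}, so is $\|c\|_{W^{1,q}(\Omega)}$.

  Dropping $-\eps m^3$ in Duhamel's formula for $m \ge 0$ and using \eqref{eq:semigroup} again, we arrive at
  \begin{align*}
    \|m(\cdot,t)\|_\infty \le C_1 + C_1 \int_0^t (t-\tau)^{-\theta} \|m(\cdot,\tau)\|_\infty \dtau
    \qquad \text{for } t \in (0,T)
  \end{align*}
  with some $C_1 > 0$. Choose $\lambda > 0$ with $C_1 \int_0^T \tau^{-\theta} \ure^{-\lambda\tau} \dtau \le \frac12$.
  For each $T' < T$, the finite number $M \defs \sup_{t < T'} \ure^{-\lambda t} \|m(\cdot,t)\|_\infty$ satisfies $M \le C_1 + \frac M2$.
  Hence $m \le 2C_1 \ure^{\lambda T}$ in $Q_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2d}]
  Apply Lemmas~\ref{lm:local} and~\ref{lm:global} with $n=2$ and $\eps = 0$.
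\end{proof}

\section{Weak solvability in 3D}\label{sec:3d}
Let $n = 3$ and let the initial data be as in Theorem~\ref{th:3d}. For $\eps \in (0,1)$ we set
\begin{gather*}
  u_{0\eps} \defs \ure^{\eps\Delta} u_0, \qquad z_{0\eps} \defs \ure^{\eps\Delta} z_0, \\
  v_{0\eps} \defs \big(\ure^{\eps\Delta} \sqrt{1+v_0}\big)^2 - 1, \qquad
  w_{0\eps} \defs \big(\ure^{\eps\Delta} \sqrt{1+w_0}\big)^2 - 1.
\end{gather*}
These functions are smooth and nonnegative, and they converge to the given data in $L^1(\Omega)$ as $\eps \searrow 0$.
They satisfy \eqref{eq:A} with $A$ independent of $\eps$.
This follows from Jensen's inequality for the convex function $\xi \mapsto \xi \ln(1+\xi)$
and from the contractivity of $\ure^{\eps\Delta}$ on $L^\infty(\Omega)$, $L^4(\Omega)$ and $W^{1,2}(\Omega)$.
By Lemma~\ref{lm:global}, problem $(\mathrm P_\eps)$ with these data has a global solution $(u_\eps,v_\eps,w_\eps,z_\eps)$.
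We write $(m_\eps,c_\eps)$ for either of its pairs.

\begin{lem}\label{lm:bounds}
  For each $T > 0$ there is $C > 0$ such that
  \begin{align}\label{eq:bounds}
    \|\nabla m_\eps\|_{L^{5/4}(Q_T)} + \|m_\eps (1+c_\eps)\|_{L^{5/4}(Q_T)} + \|m_\eps \nabla c_\eps\|_{L^{10/9}(Q_T)} \le C
  \end{align}
  for all $\eps \in (0,1)$. Moreover, $\eps m_\eps^3$ is bounded in $L^1(Q_T)$ and tends to zero in this space as $\eps \searrow 0$.
\end{lem}
\begin{proof}
  Omitting the index $\eps$, we write
  \begin{align*}
    \nabla m = \sqrt m \cdot \frac{\nabla m}{\sqrt m}, \qquad
    m(1+c) = \sqrt m \cdot \sqrt m\,(1+c), \qquad
    m \nabla c = \sqrt{m(1+c)} \cdot \frac{\sqrt m\, \nabla c}{\sqrt{1+c}}.
  \end{align*}
  By \eqref{eq:basic} and \eqref{eq:both}, the second factor of each product is bounded in $L^2(Q_T)$,
  and $\sqrt m$ is bounded in $L^{10/3}(Q_T)$.
  H\"older's inequality gives the first two bounds, since $\frac3{10} + \frac12 = \frac45$,
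  and then the third, since $\frac25 + \frac12 = \frac9{10}$.
  Finally, \eqref{eq:both} shows that $\eps \iio m^3 \le \eps R^3 |Q_T| + C/\ln R$ for every $R > 1$.
  Let first $\eps \searrow 0$ and then $R \to \infty$.
\end{proof}

\begin{lem}\label{lm:limit}
  There are nonnegative functions $u,v,w,z$ and a sequence $\eps = \eps_j \searrow 0$ along which, for all $T > 0$ and both pairs,
  \begin{alignat}{2}
    (u_\eps,v_\eps,w_\eps,z_\eps) &\to (u,v,w,z) &\quad& \text{in $L^{5/4}(Q_T)$ and a.e.}, \label{eq:lim1} \\
    (\nabla m_\eps, \nabla c_\eps) &\rightharpoonup (\nabla m, \nabla c) && \text{in $L^{5/4}(Q_T) \times L^2(Q_T)$}, \label{eq:lim2} \\
    (u_\eps v_\eps,\, w_\eps z_\eps,\, f(w_\eps) z_\eps) &\to (uv,\, wz,\, f(w)z) && \text{in $L^1(Q_T)$}, \label{eq:lim3} \\
    m_\eps \nabla c_\eps &\rightharpoonup m \nabla c && \text{in $L^{10/9}(Q_T)$}. \label{eq:lim4}
  \end{alignat}
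\end{lem}
\begin{proof}
  By \eqref{eq:basic} and Lemma~\ref{lm:bounds}, each of the four components is bounded in $L^{5/4}((0,T);W^{1,5/4}(\Omega))$.
  Its time derivative has the form $\nabla \cdot F_\eps + G_\eps$,
  where $F_\eps \cdot \nu = 0$ on $\partial\Omega$ and where $F_\eps$ and $G_\eps$ are bounded in $L^1(Q_T)$.
  Since $W^{3,2}(\Omega) \hookrightarrow W^{1,\infty}(\Omega)$, this derivative is bounded in $L^1((0,T);(W^{3,2}(\Omega))^\star)$.
  By the Aubin--Lions lemma \cite[Corollary~4]{Simon}, these two bounds imply relative compactness in $L^{5/4}(Q_T)$.
  A diagonal argument now gives \eqref{eq:lim1} and \eqref{eq:lim2},
  as well as $m_\eps \nabla c_\eps \rightharpoonup J$ in $L^{10/9}(Q_T)$ for some $J$.

  The products in \eqref{eq:lim3} converge a.e.\ and are bounded in $L^{5/4}(Q_T)$ by \eqref{eq:bounds} and \eqref{eq:f},
  so Vitali's theorem applies.
  By Egorov's theorem, outside a subset of $Q_T$ of arbitrarily small measure, $m$ is bounded and $m_\eps \to m$ uniformly.
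  There, \eqref{eq:lim2} yields $m_\eps \nabla c_\eps \rightharpoonup m \nabla c$ in $L^2$. Hence $J = m \nabla c$ a.e.
\end{proof}

In the notation \eqref{eq:table}, the solution concept of \cite{FLM} reads as follows.

\begin{df}\label{def:weak}
  Nonnegative functions $u,v,w,z \in L^1_{\loc}([0,\infty);W^{1,1}(\Omega))$ form a \emph{global weak solution} of \eqref{P} if
  $uv$, $wz$, $u\nabla v$ and $z \nabla w$ belong to $L^1_{\loc}(\Ombar \times [0,\infty))$
  and if both pairs $(m,c)$, with their respective initial data $(m_0,c_0)$, satisfy
  \begin{align*}
    - \iinf m \varphi_t - \io m_0 \varphi(\cdot,0)
    &= - \iinf (D \nabla m - \chi m \nabla c) \cdot \nabla \varphi + \iinf (bm + \beta) \varphi, \\
    - \iinf c \varphi_t - \io c_0 \varphi(\cdot,0)
    &= - d \iinf \nabla c \cdot \nabla \varphi + \iinf (h - \gamma mc) \varphi
  \end{align*}
  for all $\varphi \in C_c^\infty(\Ombar \times [0,\infty))$.
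\end{df}

\begin{proof}[Proof of Theorem~\ref{th:3d}]
  The functions from Lemma~\ref{lm:limit} have the required integrability.
  The pairs $(m_\eps,c_\eps)$ satisfy the identities of Definition~\ref{def:weak} with the regularized data
  and with the additional term $-\eps \iinf m_\eps^3 \varphi$ on the right of the first one.
  This term tends to zero by Lemma~\ref{lm:bounds}.
  All other terms converge along $(\eps_j)$, by \eqref{eq:lim1}--\eqref{eq:lim4} and the convergence of the data in $L^1(\Omega)$.
\end{proof}

\end{document}
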